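\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bU}{\mathbf U}
\newcommand{\ov}{\overline}

\begin{document}

\title[Rapidly rotating convection at infinite Prandtl number]
{A short proof of global well-posedness for a rapidly rotating convection model at infinite Prandtl number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Rotating convection, infinite Prandtl number, global well-posedness, weak solutions, strong solutions}
\subjclass[2020]{35A01, 35A02, 35Q35, 35K58}

\begin{abstract}
Cao, Guo and Titi proved that a three-dimensional model of rapidly rotating convection in tall columns, at infinite Prandtl number, has unique global weak and strong solutions. We give a short, self-contained proof of both theorems. An elementary bound for the maximum of the velocity turns the model into a subcritical semilinear heat equation, and one Lipschitz estimate then gives existence, uniqueness and continuous dependence. Strong solutions are obtained by comparing a weak solution with its own translates.
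\end{abstract}

\maketitle

\section{Introduction}

A layer of fluid that is heated from below and rotated rapidly convects in tall, thin columns. Sprague, Julien, Knobloch and Werne \cite{SJKW} studied an asymptotic reduction of the Boussinesq equations for this regime. When the Prandtl number is infinite the fluid has no inertia, and the reduced equations take the form
\begin{align}
&\psi_z=\Ra\,\theta'+\Delta_h w, \label{e1}\\
&-w_z=\Delta_h\omega, \label{e2}\\
&\theta'_t+\bu\cdot\nabla_h\theta'+w\,\ov\theta_z=\Delta_h\theta', \label{e3}\\
&(\ov{\theta'w})_z=\ov\theta_{zz}, \label{e4}\\
&\nabla_h\cdot\bu=0,\qquad \omega=\nabla_h\times\bu=\Delta_h\psi. \label{e5}
\end{align}
All functions are real and periodic, with period cell $\Omega=[0,2\pi L]^2\times[0,2\pi]$. The operators $\nabla_h$ and $\Delta_h$ act in $(x,y)$, a bar denotes the average in $(x,y)$, and $\Ra>0$ is the Rayleigh number. The temperature is $\ov\theta+\theta'$, and the velocity $(\bu,w)$ has horizontal part $\bu$. One requires
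\begin{align}\label{e6}
\ov{\theta'}=\ov w=\ov\omega=\ov\psi=0,\qquad \ov\bu=0,\qquad \int_0^{2\pi}\ov\theta\,dz=0,
\end{align}
and prescribes only $\theta'(0)=\theta'_0$. Note that \eqref{e3} has no vertical diffusion.

Cao, Guo and Titi \cite{CGT} proved that this problem is globally well posed for data in $L^2$ and in $H^1$. They construct weak solutions by Galerkin approximation and compactness, using an anisotropic Ladyzhenskaya inequality. Uniqueness requires a second energy estimate. Strong solutions require successive estimates of $\nabla_h\theta'$, $\theta'_z$ and $\ov\theta_{zz}$, and another passage to the limit. We know of no other proof. The same authors later used their theorem to treat the system without thermal diffusion \cite{CGT2}. The large time dynamics is the subject of a paper by Guo and Tian \cite{GT}, whose text we have not been able to consult. For a version of the model with walls, Grooms and Whitehead \cite{GW} obtained bounds on the heat transport.

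The present paper reproves both theorems of \cite{CGT} in full. The proof rests on two observations.

First, the advection term is subcritical. In \cite{CGT} its dual norm is bounded by $C\|\theta'\|_2\|\nabla_h\theta'\|_2$, as for the two-dimensional Navier--Stokes equations. However, two applications of the Cauchy--Schwarz inequality give
\[
\|\bu\|_\infty\le C\|\theta'\|_2^{1/4}\|\nabla_h\theta'\|_2^{3/4}.
\]
Since $3/4<1$, integration in time gains a power of the length of the interval. The contraction principle therefore applies in the energy space, with a time step that depends only on $\|\theta'_0\|_2$, and the solution is a Lipschitz function of its initial value.

Second, the system is invariant under translations. The Lipschitz bound, applied to a solution and a translate of it, controls all first derivatives, including the vertical one. So the equation never has to be differentiated. The whole proof uses no compactness argument and no Sobolev embedding.

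Several ingredients are borrowed. The formulas for the velocity and the mean temperature, the cancellation behind the energy identity, and the bound \eqref{slice} for $w$ appear in \cite{CGT}; we prove them again. Other bounds on horizontal slices are used in \cite{CGT2}. The estimate \eqref{mode} for a single horizontal mode is a periodic counterpart of the Green's function estimate for $w$ in \cite[Section III.A]{GW}. The fixed point scheme is classical and goes back to Fujita and Kato \cite{FK}. The use of translates is the method of difference quotients \cite{N}, in the form that derives $BV$ bounds from $L^1$ stability for conservation laws \cite{K}.

Section \ref{s2} states the two theorems. Section \ref{s3} reduces the system to one equation and proves three lemmas. Sections \ref{s4} and \ref{s5} treat weak and strong solutions, respectively.

\section{Main results}\label{s2}

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and $\|\cdot\|_{L^2_z}$ for that of $L^2(0,2\pi)$. Constants $C$ depend only on $L$ and $\Ra$. Let
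\[
H=\{f\in L^2(\Omega):\ov f=0\},\qquad V=\{f\in H:\nabla_hf\in L^2(\Omega)\},
\]
with $\|f\|_V=\|\nabla_hf\|_2$, so that $V\subset H\subset V'$. The space $V$ is called $H^1_h(\Omega)$ in \cite{CGT}. Let $\dot H^s$ be the space of periodic $H^s$ functions of $z$ with average zero, and let $H^{-1}=(\dot H^1)'$. The definitions and theorems below are those of \cite[Section 2]{CGT}.

\subsection{Weak solutions}

\begin{definition}\label{dweak}
A \emph{weak solution} on $[0,T]$ is a quadruple $(\theta',\ov\theta,\bu,w)$ with
\begin{align*}
&\theta'\in C([0,T];H)\cap L^2(0,T;V),\quad \theta'_t\in L^2(0,T;V'),\quad \ov\theta\in L^2(0,T;\dot H^1),\\
&\Delta_h\bu,\ \Delta_hw\in C([0,T];L^2(\Omega)),\quad \bu_z,\ w_z,\ \Delta_h\omega,\ \nabla_h^3w\in L^2(\Omega\times(0,T)),
\end{align*}
that satisfies \eqref{e5}, \eqref{e6}, $\theta'(0)=\theta'_0$, and equations \eqref{e1}--\eqref{e4} in the respective spaces
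\[
C([0,T];H)\cap L^2(0,T;V),\quad L^2(\Omega\times(0,T)),\quad L^2(0,T;V'),\quad L^2(0,T;H^{-1}).
\]
\end{definition}

\begin{theorem}[Global well-posedness of weak solutions]\label{tweak}
For every $\theta'_0\in H$ there is exactly one weak solution, and it exists for all time. For every $t\ge0$,
\begin{align}
&\frac12\|\theta'(t)\|_2^2+\int_0^t\Big(\|\nabla_h\theta'\|_2^2+4\pi^2L^2\|\ov\theta_z\|_{L^2_z}^2\Big)ds=\frac12\|\theta'_0\|_2^2,\label{energy}\\
&\|\theta'(t)\|_2^2+\|\Delta_h\bu(t)\|_2^2+\|\Delta_hw(t)\|_2^2\le Ce^{-2t/L^2}\|\theta'_0\|_2^2,\label{decay1}\\
&\|\ov\theta_z(t)\|_{L^2_z}^2\le Ce^{-4t/L^2}\|\theta'_0\|_2^4.\label{decay2}
\end{align}
If $\theta'_{0,j}\to\theta'_0$ in $H$, then for every $T>0$ the corresponding solutions converge:
$\theta'_j\to\theta'$ in $C([0,T];H)\cap L^2(0,T;V)$, $\ov\theta_j\to\ov\theta$ in $L^2(0,T;\dot H^1)$, and $(\bu_j,w_j)\to(\bu,w)$ in $L^2(0,T;H^1(\Omega))$.
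\end{theorem}

\subsection{Strong solutions}

\begin{definition}\label{dstrong}
A \emph{strong solution} on $[0,T]$ is a quadruple $(\theta',\ov\theta,\bu,w)$ with
\begin{align*}
&\theta'\in C([0,T];H)\cap L^\infty(0,T;H^1(\Omega)),\quad \ov\theta\in L^\infty(0,T;\dot H^2),\\
&\theta'_t,\ \Delta_h\theta',\ \nabla_h\theta'_z\in L^2(\Omega\times(0,T)),\\
&\Delta_h\bu,\ \Delta_hw\in L^\infty(0,T;H^1(\Omega)),\quad \bu_z,\ w_z\in L^\infty(0,T;L^2(\Omega)),
\end{align*}
that satisfies \eqref{e5}, \eqref{e6}, $\theta'(0)=\theta'_0$, and equations \eqref{e1}--\eqref{e4} in the respective spaces
\[
L^\infty(0,T;H^1(\Omega)),\quad L^\infty(0,T;L^2(\Omega)),\quad L^2(\Omega\times(0,T)),\quad L^\infty(0,T;L^2_z).
\]
\end{definition}

\begin{theorem}[Global well-posedness of strong solutions]\label{tstrong}
For every $\theta'_0\in H\cap H^1(\Omega)$ there is exactly one strong solution. It exists for all time and satisfies \eqref{energy}.
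\end{theorem}

\section{Preliminaries}\label{s3}

We expand $f\in H$ as
\[
f=\sum_{k\in\mathbb Z^2\setminus\{0\}}\ \sum_{n\in\mathbb Z}\hat f(k,n)\,e^{i(k_1x+k_2y)/L+inz},
\]
and put $\kappa=|k|/L\ge1/L$. The squared norms of $V'$, $H$, $V$ are $|\Omega|\sum\kappa^{2s}|\hat f|^2$ with $s=-1,0,1$. In particular,
\begin{align}\label{poin}
\|f\|_2\le L\|\nabla_hf\|_2,\qquad \|f\|_{V'}\le L\|f\|_2,\qquad \|\nabla_h\cdot\mathbf g\|_{V'}\le\|\mathbf g\|_2 .
\end{align}

\subsection{The velocity}
Under \eqref{e5}--\eqref{e6} we have $\bu=(-\psi_y,\psi_x)$. Equations \eqref{e1}--\eqref{e2}, with $f\in H$ in place of $\theta'$, read $in\hat\psi=\Ra\hat f-\kappa^2\hat w$ and $-in\hat w=\kappa^4\hat\psi$. Their only solution is
\[
\hat\psi=\frac{-in\,\Ra}{n^2+\kappa^6}\hat f,\qquad \hat w=\frac{\kappa^4\,\Ra}{n^2+\kappa^6}\hat f .
\]
Denote the resulting velocity by $\bU[f]=(\bu[f],w[f])$. It is linear in $f$, and
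\begin{align}\label{symbol}
|\hat\bU|^2=\kappa^2|\hat\psi|^2+|\hat w|^2=\frac{\Ra^2\kappa^2}{n^2+\kappa^6}|\hat f|^2 .
\end{align}
Hence
\begin{align}\label{lin}
\|\Delta_h\bU[f]\|_2\le\Ra\|f\|_2,\qquad
\|\partial_z\bU[f]\|_2^2+\|\nabla_h^3\bU[f]\|_2^2=\Ra^2\|\nabla_hf\|_2^2 .
\end{align}

\begin{lemma}\label{lvel}
For $f\in H$ and $f\in V$, respectively,
\begin{align}
\sup_z\ov{|\bU[f]|^2}&\le C\|f\|_2^2,\label{slice}\\
\|\bU[f]\|_\infty&\le C\|f\|_2^{1/4}\|\nabla_hf\|_2^{3/4}.\label{sup}
\end{align}
\end{lemma}

\begin{proof}
Let $a_k^2=\sum_n|\hat f(k,n)|^2$, and let $\bU_k(z)=\sum_n\hat\bU(k,n)e^{inz}$ be the $k$th horizontal Fourier coefficient of $\bU[f]$. Since
\[
\sum_{n\in\mathbb Z}\frac{\kappa^2}{n^2+\kappa^6}\le\frac1{\kappa^4}+\int_{\mathbb R}\frac{\kappa^2\,ds}{s^2+\kappa^6}=\frac1{\kappa^4}+\frac\pi\kappa\le\frac C\kappa,
\]
formula \eqref{symbol} and the Cauchy--Schwarz inequality in $n$ give
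\begin{align}\label{mode}
\sup_z|\bU_k(z)|\le C\kappa^{-1/2}a_k .
\end{align}
Squaring and summing over $k$ proves \eqref{slice}. Summing without squaring gives
\[
\|\bU[f]\|_\infty\le C\Big(\sum_k\kappa^{-5/2}\Big)^{1/2}\Big(\sum_k\kappa^{3/2}a_k^2\Big)^{1/2}.
\]
The first sum runs over a two-dimensional lattice, so it converges. By H\"older's inequality the second is at most $(\sum a_k^2)^{1/4}(\sum\kappa^2a_k^2)^{3/4}$. This proves \eqref{sup}.
\end{proof}

\subsection{Reduction to one equation}\label{sred}
For $f,g\in H$ define the bilinear expression
\[
G(f,g)=\ov{f\,w[g]}-\frac1{2\pi}\int_0^{2\pi}\ov{f\,w[g]}\,dz,
\]
which is a function of $z$ alone. We have $|\ov{f\,w[g]}|^2\le\ov{f^2}\;\ov{w[g]^2}$, and subtracting the average does not increase the $L^2_z$ norm. Thus \eqref{slice} gives, for $f,g,p\in H$,
\begin{align}\label{G}
\|G(f,g)\|_{L^2_z}\le C\|f\|_2\|g\|_2,\qquad
\|w[p]\,G(f,g)\|_2\le C\|p\|_2\|f\|_2\|g\|_2 .
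\end{align}
By bilinearity,
\begin{align}\label{Glip}
\|G(f,f)-G(g,g)\|_{L^2_z}\le C(\|f\|_2+\|g\|_2)\|f-g\|_2 .
\end{align}
Equation \eqref{e4} says that $\ov{\theta'w}-\ov\theta_z$ does not depend on $z$. As $\ov\theta_z$ has average zero, \eqref{e1}, \eqref{e2} and \eqref{e4} are equivalent, under \eqref{e5}--\eqref{e6}, to
\begin{align}\label{slave}
(\bu,w)=\bU[\theta'],\qquad \ov\theta_z=G(\theta',\theta').
\end{align}

For $f\in V$ the field $\bu[f]$ is bounded and horizontally divergence free. Therefore $\bu[f]\cdot\nabla_hg=\nabla_h\cdot(g\,\bu[f])$ and $\int_\Omega g\,\bu[f]\cdot\nabla_hg=0$ for all $g\in V$: both identities hold for trigonometric polynomials $g$ and extend by density. Put
\[
N(f)=\nabla_h\cdot(f\,\bu[f])+w[f]\,G(f,f).
\]
Both terms have horizontal mean zero, and
\begin{align}\label{sign}
\langle N(f),f\rangle=4\pi^2L^2\int_0^{2\pi}\ov{f\,w[f]}\;G(f,f)\,dz=4\pi^2L^2\|G(f,f)\|_{L^2_z}^2 .
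\end{align}
The remaining equation \eqref{e3} becomes
\begin{align}\label{red}
\theta'_t-\Delta_h\theta'=-N(\theta'),\qquad\theta'(0)=\theta'_0 .
\end{align}

We solve it in the Banach space $X_T=C([0,T];H)\cap L^2(0,T;V)$, with norm
\[
\|f\|_{X_T}^2=\sup_{0\le t\le T}\Big(\|f(t)\|_2^2+\int_0^t\|\nabla_hf\|_2^2\,ds\Big),
\]
and we write $Y_T=L^2(0,T;V')$.

\emph{Weak solutions correspond exactly to solutions of \eqref{red} with $\theta'\in X_T$ and $\theta'_t\in Y_T$.} We have just seen that every weak solution gives one. Conversely, given such a $\theta'$, define $\bu,w$ and $\ov\theta\in\dot H^1$ by \eqref{slave}. Then \eqref{lin} gives the regularity of $\bu$, $w$, $\psi_z=\Ra\,\theta'+\Delta_hw$ and $\Delta_h\omega=-w_z$ required in Definition \ref{dweak}, and \eqref{Glip} gives $\ov\theta\in C([0,T];\dot H^1)$. We always use these time-continuous representatives.

\subsection{The nonlinear and linear estimates}

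\begin{lemma}\label{llip}
If $\|f\|_{X_T},\|g\|_{X_T}\le M$, then
\begin{align}\label{lip}
\|N(f)-N(g)\|_{Y_T}\le C\big(T^{1/8}M+T^{1/2}M^2\big)\|f-g\|_{X_T}.
\end{align}
\end{lemma}

\begin{proof}
With $d=f-g$,
\[
N(f)-N(g)=\nabla_h\cdot\big(f\,\bu[d]+d\,\bu[g]\big)+w[d]\,G(f,f)+w[g]\big(G(d,f)+G(g,d)\big).
\]
By \eqref{poin} and \eqref{G}, for almost every $t$,
\begin{align}\label{point}
\|N(f)-N(g)\|_{V'}\le M\|\bu[d]\|_\infty+\|d\|_2\|\bu[g]\|_\infty+CM^2\|d\|_2 .
\end{align}
For any $p\in X_T$, \eqref{sup} and H\"older's inequality in time give
\[
\int_0^T\|\bu[p]\|_\infty^2\,dt\le C\|p\|_{X_T}^{1/2}\int_0^T\|\nabla_hp\|_2^{3/2}\,dt\le CT^{1/4}\|p\|_{X_T}^2 .
\]
Take the $L^2(0,T)$ norm of \eqref{point} and use this with $p=d$ and $p=g$.
\end{proof}

The last lemma is the standard energy estimate for the heat equation.

\begin{lemma}\label{lheat}
For $\phi_0\in H$ and $F\in Y_T$ there is a unique $\phi\in X_T$ with $\phi_t\in Y_T$, $\phi_t-\Delta_h\phi=F$ and $\phi(0)=\phi_0$. It satisfies
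\begin{align}
&\|\phi\|_{X_T}\le\|\phi_0\|_2+\|F\|_{Y_T},\label{heat1}\\
&\frac12\|\phi(t)\|_2^2+\int_0^t\|\nabla_h\phi\|_2^2\,ds=\frac12\|\phi_0\|_2^2+\int_0^t\langle F,\phi\rangle\,ds .\label{heat2}
\end{align}
\end{lemma}

\begin{proof}
Each coefficient is determined by the equation $\hat\phi_t+\kappa^2\hat\phi=\hat F$ and its initial value. With $*$ denoting complex conjugation, it satisfies
\[
|\hat\phi(t)|^2+2\int_0^t\kappa^2|\hat\phi|^2ds=|\hat\phi_0|^2+2\operatorname{Re}\int_0^t\hat F\hat\phi^*\,ds .
\]
Since $2|\hat F\hat\phi|\le\kappa^{-2}|\hat F|^2+\kappa^2|\hat\phi|^2$, summing over modes shows that the Fourier series of $\phi$ converges in $X_T$ and that \eqref{heat1} holds. Summing the identity itself gives \eqref{heat2}. Finally, $\phi_t=\Delta_h\phi+F\in Y_T$.
\end{proof}

\section{Weak solutions}\label{s4}

We prove Theorem \ref{tweak}. Fix $R>0$. By Lemma \ref{llip} there is $\tau=\tau(R)>0$ such that, for all $\sigma\le\tau$,
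\begin{align}\label{half}
\|N(f)-N(g)\|_{Y_\sigma}\le\tfrac12\|f-g\|_{X_\sigma}\quad\text{whenever }\ \|f\|_{X_\sigma},\|g\|_{X_\sigma}\le2R .
\end{align}

\subsection{Existence of weak solutions}

\subsubsection{Local solution}
Let $\|\theta'_0\|_2\le R$. For $f$ in the closed ball of radius $2R$ about $0$ in $X_\tau$, let $\Phi(f)$ be the solution in Lemma \ref{lheat} with $\phi_0=\theta'_0$ and $F=-N(f)$. Since $N(0)=0$, \eqref{heat1} and \eqref{half} give
\[
\|\Phi(f)\|_{X_\tau}\le R+\tfrac12\cdot2R=2R,\qquad \|\Phi(f)-\Phi(g)\|_{X_\tau}\le\tfrac12\|f-g\|_{X_\tau}.
\]
So $\Phi$ is a contraction of the ball, and its fixed point solves \eqref{red} on $[0,\tau]$.

\subsubsection{Energy identity and continuation}
For any weak solution on $[0,T]$, apply \eqref{heat2} with $F=-N(\theta')$. By \eqref{sign} and \eqref{slave}, the result is \eqref{energy}. In particular,
\begin{align}\label{apriori}
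\|\theta'\|_{X_T}\le\|\theta'_0\|_2 .
\end{align}
The local solution thus has $\|\theta'(\tau)\|_2\le R$, and the construction can be repeated on $[\tau,2\tau]$, $[2\tau,3\tau]$, and so on. The pieces join continuously in $H$, so they form a global solution.

\subsubsection{Decay}
By \eqref{energy} and \eqref{poin}, the function $\|\theta'\|_2^2$ is absolutely continuous and $\frac d{dt}\|\theta'\|_2^2\le-2L^{-2}\|\theta'\|_2^2$. Hence $\|\theta'(t)\|_2^2\le e^{-2t/L^2}\|\theta'_0\|_2^2$. Now \eqref{decay1} follows from \eqref{lin}, and \eqref{decay2} from \eqref{G}.

\subsection{Uniqueness and continuous dependence}
Let $\theta'_1,\theta'_2$ be weak solutions on $[0,T]$ whose initial values have norm at most $R$, and put $d=\theta'_1-\theta'_2$. For $\sigma\le\min(\tau,T)$, the estimates \eqref{apriori}, \eqref{heat1} and \eqref{half} give
\[
\|d\|_{X_\sigma}\le\|d(0)\|_2+\tfrac12\|d\|_{X_\sigma},\qquad\text{that is,}\qquad\|d\|_{X_\sigma}\le2\|d(0)\|_2 .
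\]
By \eqref{apriori}, this argument can be started at any time. Divide $[0,T]$ into $m=\lceil T/\tau\rceil$ equal intervals. On the $j$th interval the norm of $d$ is at most $2^j\|d(0)\|_2$. Adding these bounds, we obtain
\begin{align}\label{stab}
\|\theta'_1-\theta'_2\|_{X_T}\le K\|\theta'_1(0)-\theta'_2(0)\|_2,\qquad K=2^{m+1}.
\end{align}
This gives uniqueness and the continuous dependence of $\theta'$. The convergence of $\ov\theta$ then follows from \eqref{Glip}. That of $(\bu,w)$ follows from $\|\bU[d]\|_{H^1(\Omega)}\le C\|\nabla_hd\|_2$, a consequence of \eqref{lin} and \eqref{poin}. Theorem \ref{tweak} is proved. \qed

\section{Strong solutions}\label{s5}

We prove Theorem \ref{tstrong}. A strong solution has $\theta'\in X_T$ and $\theta'_t\in Y_T$, and it satisfies \eqref{slave} and \eqref{red} for almost every $t$. By Section \ref{sred} it is a weak solution, so it is unique and satisfies \eqref{energy}. It remains to show that the weak solution with $\theta'_0\in H\cap H^1(\Omega)$ is strong. Fix $T>0$ and $R>\|\theta'_0\|_2$.

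Let $\mathbf e$ be one of the three coordinate vectors, let $\partial$ be the derivative along $\mathbf e$, and set $D_\varepsilon f=(f(\cdot+\varepsilon\mathbf e)-f)/\varepsilon$. The operator $N$ commutes with translations. Hence $\theta'(\cdot+\varepsilon\mathbf e,t)$ is also a solution of the equation in \eqref{red}, and its initial value has the same norm as $\theta'_0$. By \eqref{stab},
\[
\|D_\varepsilon\theta'\|_{X_T}\le K\|D_\varepsilon\theta'_0\|_2 .
\]
If $i\xi$ is the Fourier symbol of $\partial$, then that of $D_\varepsilon$ is $(e^{i\varepsilon\xi}-1)/\varepsilon$. It has modulus at most $|\xi|$ and tends to $i\xi$ as $\varepsilon\to0$. Parseval's identity and Fatou's lemma therefore give
\begin{align}\label{H1}
\|\partial\theta'(t)\|_2^2+\int_0^t\|\nabla_h\partial\theta'\|_2^2\,ds\le K^2\|\partial\theta'_0\|_2^2,\qquad 0\le t\le T .
\end{align}
Thus $\theta'\in L^\infty(0,T;H^1(\Omega))$ and $\Delta_h\theta',\nabla_h\theta'_z\in L^2(\Omega\times(0,T))$.

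The other requirements of Definition \ref{dstrong} follow from \eqref{H1}.
\begin{itemize}
\item Since $\bU$ commutes with derivatives, \eqref{lin} gives $\Delta_h\bU[\theta']\in L^\infty(0,T;H^1(\Omega))$ and $\partial_z\bU[\theta']\in L^\infty(0,T;L^2(\Omega))$. So \eqref{e1} and \eqref{e2} hold in the stated spaces.
\item By \eqref{sup} and \eqref{G}, both $\bu\cdot\nabla_h\theta'$ and $w\,\ov\theta_z$ lie in $L^\infty(0,T;L^2(\Omega))$. So $\theta'_t\in L^2(\Omega\times(0,T))$, and \eqref{e3} holds in that space.
\item For vertical $\mathbf e$, \eqref{Glip} gives $\|D_\varepsilon\ov\theta_z\|_{L^2_z}\le CR\|D_\varepsilon\theta'\|_2$, and hence $\|\ov\theta_{zz}\|_{L^2_z}\le CR\|\theta'_z\|_2$. So $\ov\theta\in L^\infty(0,T;\dot H^2)$. Since $\ov{\theta'w}-\ov\theta_z$ does not depend on $z$, \eqref{e4} holds in $L^\infty(0,T;L^2_z)$.
\end{itemize}
Theorem \ref{tstrong} is proved. \qed

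\begin{remark}
The proof in \cite{CGT} also bounds $\|\theta'(t)\|_{H^1}$ uniformly in time, although the theorems do not state this. The same bound follows here, because $K$ can be chosen independent of $T$. Indeed, inserting $\|\bu[p]\|_\infty+\|p\|_2\le C\|\nabla_hp\|_2$ into \eqref{point} shows that \eqref{lip} also holds with the factor $C(M+M^2)$, for every $T$. So there is $r>0$ such that, with $r$ in place of $R$, \eqref{half} holds for all $\sigma$. Every solution with $\|\theta'_0\|_2\le R$ has norm at most $r$ at time $t_0=L^2\log(1+R/r)$. We may therefore use \eqref{stab} on $[0,t_0]$ and a single further step on $[t_0,T]$.
\end{remark}

\end{document}
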